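\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\Fl}{\operatorname{Fl}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\indeg}{\operatorname{in}}
\newcommand{\outdeg}{\operatorname{out}}
\newcommand{\fpf}{\mathrm{FPF}}
\newcommand{\tO}{\widetilde{\Omega}}
\newcommand{\tN}{\widetilde{N}}

\title[Log-concavity of $h$-vectors]{Log-concavity of $h$-vectors of matrix Schubert varieties and ladder determinantal varieties}
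\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Matrix Schubert varieties and ladder determinantal varieties are Cohen--Macaulay cones, so their Castelnuovo--Mumford regularity is the degree of their $h$-polynomial. We prove that the coefficients of this polynomial are log-concave. For ladder determinantal rings this was conjectured by Conca and Herzog. The result holds for every Kazhdan--Lusztig variety $N_{v,w}$ with $v$ avoiding $321$, and it follows from a formula for each coefficient as a Chern number of two globally generated vector bundles. We also obtain log-concavity for the skew-symmetric matrix Schubert varieties of nonnesting involutions, and for the Eulerian polynomials of strongly planar posets.
\end{abstract}

\maketitle

\section{Introduction}

The singularities of Schubert varieties in the flag variety $\Fl_n$ are modeled by the Kazhdan--Lusztig varieties $N_{v,w}$, which are affine varieties indexed by pairs of permutations $w\le v$. When $v$ avoids the pattern $321$, the variety $N_{v,w}$ is a cone. These cones include all matrix Schubert varieties~\cite{Ful,KM} and the determinantal varieties of one-sided and two-sided ladders~\cite{Nar,HT,Gor}.

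The numerator of the reduced Hilbert series of a cone is its $h$-polynomial. For a Cohen--Macaulay cone, its degree is the Castelnuovo--Mumford regularity. This degree has been determined for matrix Schubert varieties~\cite{RRRSW,PSW}, for ladders~\cite{RRW,Rob}, and recently by Chou~\cite{Chou} for skew-symmetric matrix Schubert varieties. An older problem concerns the whole sequence of coefficients, the $h$-vector. Stanley~\cite{Sta89} proposed that it is log-concave for every standard graded Cohen--Macaulay domain. This is false in general~\cite{NR}, but Conca and Herzog~\cite{CH} conjectured that it holds for ladder determinantal rings; we use the formulation of their conjecture in~\cite{Rub}. We prove it for a much larger class.

\begin{thm}\label{t:main}
Let $v\in S_n$ be $321$-avoiding and let $w\le v$. Then the $h$-vector of $N_{v,w}$ is log-concave. In particular, it is unimodal.
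\end{thm}

Theorem~\ref{t:main} comes from an exact formula. Let $Y$ be the fiber of a particular Bott--Samelson resolution over the vertex of $N_{v,w}$. It carries two globally generated vector bundles $\cA$ and $\cB$, each with one summand for every entry of $w$ (see Definition~\ref{d:fiber}).

\begin{thm}\label{t:chern}
Let $v\in S_n$ be $321$-avoiding and let $w\le v$. Then $Y$ is smooth, projective and irreducible. If $d=\dim Y$, then for every $k\ge0$,
\[
h_k(N_{v,w})=\int_Y c_{d-k}(\cA)\,c_k(\cB).
\]
\end{thm}

The proof applies the substitution $z=(1+y)/(1+ty)$ to the fixed point formula in $K$-theory. This removes the denominator of the Hilbert series and leaves a fixed point formula in cohomology. The idea of comparing the two formulas by a change of variables is borrowed from the work of Berget, Eur, Spink and Tseng~\cite{BEST} on matroids, where the substitution is $z=1+y$. Log-concavity then follows from the Khovanskii--Teissier inequalities, as in~\cite{Huh,HMMS}.

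Specializing Theorem~\ref{t:main} settles the conjecture of Conca and Herzog.

\begin{cor}\label{c:ladder}
The following have log-concave $h$-vectors:
\begin{enumerate}
\item every matrix Schubert variety $X_w$;
\item every ladder determinantal ring, one-sided or two-sided, including the rings cogenerated by a minor of~\cite{HT} and the mixed ladder determinantal rings of~\cite{Gor}.
\end{enumerate}
\end{cor}

In terms of Grothendieck polynomials, part (1) says that
\[
h(X_w;t)=\frac{\mathfrak G_w(1-t,\dots,1-t)}{(1-t)^{\ell(w)}}
\]
has log-concave coefficients for every permutation $w$.

The closest earlier result that we know is due to Rubey~\cite{Rub}, who proved the conjecture for ladders of $2\times2$ minors. Alexandersson and Jal~\cite{AJ} gave a matroidal treatment of the corresponding posets of width two. For minors of one size in a full matrix, the $h$-polynomial is the graded dimension of an irreducible representation~\cite{EH}, so that case can be deduced from~\cite{HMMS}. Nguyen-Dang and Wang~\cite{NDW} recently proved a Lorentzian property of Grothendieck polynomials. It bears on the coefficients of $h(X_w;1+\beta)$, whose log-concavity does not imply that of the $h$-vector (see Remark~\ref{r:words}).

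We also apply Theorem~\ref{t:main} to the varieties studied in~\cite{MP22,Chou}. A fixed-point-free involution is \emph{nonnesting} if it has no two cycles $(a,d)$ and $(b,c)$ with $a<b<c<d$.

\begin{thm}\label{t:skew}
If $z$ is a nonnesting fixed-point-free involution, then the skew-symmetric matrix Schubert variety $X^{\mathrm{SS}}_z$ has a log-concave $h$-vector. In particular, so does the variety of skew-symmetric matrices of any given size and rank at most $2r$.
\end{thm}

We have not been able to remove the nonnesting hypothesis.

Section~\ref{s:background} collects the results that we quote. Section~\ref{s:fiber} constructs $Y$ and describes its torus fixed points, and Section~\ref{s:chern} proves Theorems~\ref{t:main} and~\ref{t:chern}. Corollary~\ref{c:ladder} is proved in Section~\ref{s:ladder} and Theorem~\ref{t:skew} in Section~\ref{s:skew}. Appendix~\ref{s:flow} applies the same substitution to flow polytopes and planar posets.

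\section{Background}\label{s:background}

All varieties are over $\CC$.

\subsection*{Permutations}
Let $[n]=\{1,\dots,n\}$. For $w\in S_n$, let $\ell(w)$ be its number of inversions, and put
\[
r_w(i,j)=|\{k\in[i]: w(k)\le j\}|\qquad(0\le i,j\le n).
\]
Then $w\le v$ in Bruhat order if and only if $r_v\le r_w$ pointwise. The \emph{Rothe diagram} of $v$ is $D(v)=\{(i,j): j<v(i),\ i<v^{-1}(j)\}$.

Suppose that $v$ is \emph{$321$-avoiding}, meaning that it has no decreasing subsequence of length three. Let $I_0\subseteq[n]$ be the set of values of its left-to-right maxima, and let $I_1=[n]\setminus I_0$. The smaller value of an inversion is never a left-to-right maximum. The larger value always is, since otherwise there would be a $321$ pattern. Therefore
\begin{equation}\label{e:bipartite}
(i,j)\in D(v)\quad\Longrightarrow\quad v(i)\in I_0\ \text{ and }\ j\in I_1 .
\end{equation}

\subsection*{$h$-vectors}
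Let $X$ be a cone in an affine space, with its standard grading. Its \emph{$h$-polynomial} $h(X;t)=\sum_k h_k(X)t^k$ is defined by
\[
\sum_{m\ge0}\dim\CC[X]_m\,t^m=\frac{h(X;t)}{(1-t)^{\dim X}} .
\]
It is unchanged when $X$ is multiplied by an affine space. We call a finite sequence $(h_k)$ of nonnegative numbers \emph{log-concave} if it has no internal zeros and $h_k^2\ge h_{k-1}h_{k+1}$ for all $k$. Such a sequence is unimodal.

\subsection*{Kazhdan--Lusztig varieties}
Let $V=\CC^n$ have basis $e_1,\dots,e_n$, and let $T$ be the diagonal torus. We write $\CC_a$ for the representation of $T$ spanned by $e_a$, and $z_a$ for the character of its dual $\CC_a^*$. Put $E^j=\langle e_{j+1},\dots,e_n\rangle$, and let $B\subset GL(V)$ be the Borel subgroup preserving every $E^j$. For $w\in S_n$, let $F^w$ be the flag with $F^w_i=\langle e_{w(1)},\dots,e_{w(i)}\rangle$, and put
\[
d_w(i,j)=\dim(F^w_i+E^j)=n-j+r_w(i,j).
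\]
The \emph{Schubert variety}
\[
\Omega_w=\{F\in\Fl_n:\dim(F_i+E^j)\le d_w(i,j)\text{ for all }i,j\}
\]
is the closure of the orbit $B\cdot F^w$, which is the locus where all these inequalities are equalities. It is normal and has rational singularities~\cite{Ram}.

Let $C_v$ be the space of $n\times n$ matrices with $1$ in the positions $(i,v(i))$, arbitrary entries in $D(v)$, and $0$ elsewhere. Sending a matrix $M$ to the flag $F$, where $F_i$ is spanned by the first $i$ rows, embeds $C_v$ in $\Fl_n$ as an opposite Schubert cell. Writing $M_{[i][j]}$ for the northwest $i\times j$ submatrix, we have
\begin{equation}\label{e:rank}
\dim(F_i+E^j)=n-j+\rank M_{[i][j]}.
\end{equation}
As a representation of $T$ with origin $F^v$,
\begin{equation}\label{e:cell}
C_v=\bigoplus_{(i,j)\in D(v)}\Hom(\CC_{v(i)},\CC_j).
\end{equation}

For $w\le v$, the \emph{Kazhdan--Lusztig variety} is $N_{v,w}=\Omega_w\cap C_v$. By~\cite[Lemma~A.4]{KL}, there is a unipotent subgroup $H_v\subset B$, normalized by $T$, such that
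\begin{equation}\label{e:slice}
\text{the action map }H_v\times C_v\longrightarrow\Fl_n\text{ is an open immersion.}
\end{equation}
Thus $H_v\times N_{v,w}$ is open in $\Omega_w$. It follows that $N_{v,w}$ is irreducible and normal, with rational singularities. If $v$ is $321$-avoiding, then \eqref{e:bipartite} and \eqref{e:cell} show that $N_{v,w}$ is a cone. They also show that its Hilbert series is obtained from the $T$-character of $\CC[N_{v,w}]$ by setting
\begin{equation}\label{e:special}
z_a=t^{-1}\quad(a\in I_0),\qquad z_b=1\quad(b\in I_1).
\end{equation}

\subsection*{Localization}
Let a torus act on a smooth quasi-projective variety $X$ with finitely many fixed points. Suppose that $X$ has a projective equivariant morphism to a representation whose weights lie in an open half-space. The fixed point formula in $K$-theory~\cite[\S5.11]{CG} is the identity of rational functions
\begin{equation}\label{e:Kloc}
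\sum_i(-1)^i\ch H^i(X,\cO_X)=\sum_{p}\ \prod_{\chi}\frac1{1-\chi},
\end{equation}
where $p$ runs over the fixed points and $\chi$ runs over the characters of $T_p^*X$. If $X$ is projective and $\gamma$ is an equivariant cohomology class, then~\cite{AB}
\begin{equation}\label{e:Hloc}
\int_X\gamma=\sum_p\frac{\gamma|_p}{e(T_pX)},
\end{equation}
where $e$ is the equivariant Euler class. The left side of \eqref{e:Hloc} is a polynomial in the equivariant parameters, and its constant term is the nonequivariant integral.

\subsection*{Chern numbers}
The following consequence of the Khovanskii--Teissier inequalities is standard; compare~\cite{HMMS,BEST}.

\begin{lem}\label{l:KT}
Let $\cA$ and $\cB$ be globally generated vector bundles on a smooth irreducible projective variety $Y$ of dimension $d$. Then the sequence $m_k=\int_Yc_{d-k}(\cA)c_k(\cB)$, $0\le k\le d$, is log-concave.
\end{lem}

\begin{proof}
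Choose surjections from $\cO_Y^{N}$ to $\cA$ and to $\cB$ whose kernels $K$ and $K'$ have positive ranks $r+1$ and $r'+1$. Let $Z=\PP(K)\times_Y\PP(K')$ be the fiber product of their bundles of lines. It is an irreducible projective variety with two maps to $\PP^{N-1}$. Let $\xi$ and $\eta$ be the pullbacks of the hyperplane class. The pushforward of $\xi^{r+i}$ from $\PP(K)$ to $Y$ is the degree $i$ part of $c(K)^{-1}=c(\cA)$, and similarly for $\eta$. Hence
\[
m_k=\int_Z\xi^{\,r+d-k}\eta^{\,r'+k}.
\]
Both classes are nef. Adding a small ample class to each makes these numbers positive and log-concave~\cite[\S1.6]{Laz}. Passing to the limit gives $m_k\ge0$ and $m_j^{\,k-i}\ge m_i^{\,k-j}m_k^{\,j-i}$ for all $i<j<k$.
\end{proof}

\section{The central fiber}\label{s:fiber}

Throughout this section and the next, $v\in S_n$ is $321$-avoiding and $w\le v$. We first resolve $\Omega_w$ by recording subspaces that generically equal $F_i+E^j$. We then restrict the resolution to $C_v$ and list the tangent weights at its fixed points.

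\begin{defn}
Let $\tO$ be the variety of arrays $(U_{i,j})_{0\le i,j\le n}$ of subspaces of $V$ such that
\[
\dim U_{i,j}=d_w(i,j),\qquad U_{0,j}=E^j,\qquad U_{i,0}=V,
\]
and $U_{i-1,j}\subseteq U_{i,j}\subseteq U_{i,j-1}$ for all $i,j\in[n]$. Define $\pi:\tO\to\Fl_n$ by $F_i=U_{i,n}$. We use the same symbols for the tautological subbundles of $V\otimes\cO$, and put
\[
L_{i,j}=U_{i,j}/U_{i-1,j},\quad L'_{i,j}=U_{i,j-1}/U_{i,j},\quad
S_i=U_{i-1,w(i)},\quad S'_i=U_{i,w(i)} .
\]
\end{defn}

This is a Bott--Samelson variety, presented as a variety of configurations as in~\cite{Mag,Cib}. The group $B$ acts on it and $\pi$ is equivariant. What matters about this particular resolution is part (3) of the next lemma.

\begin{lem}\label{l:BS}
Let $P=\{(i,j)\in[n]^2:w(i)\le j,\ i<w^{-1}(j)\}$.
\begin{enumerate}
\item The variety $\tO$ is smooth, projective and irreducible, and $\pi$ maps it birationally onto $\Omega_w$. On a dense $B$-stable open subset, $U_{i,j}=F_i+E^j$ for all $i,j$.
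\item For $(i,j)\in P$, the bundles $L_{i,j}$ and $L'_{i,j}$ have rank one. The tangent bundle of $\tO$ has an equivariant filtration with quotients $\Hom(L_{i,j},L'_{i,j})$ for $(i,j)\in P$.
\item In equivariant $K$-theory,
\[
\sum_{P}[L_{i,j}]=\sum_{i=1}^n[S_i]-\sum_{j=1}^n[E^j],\qquad
\sum_{P}[L'_{i,j}]=\sum_{i=1}^n[S'_i]-\sum_{i=1}^n[F_i].
\]
\end{enumerate}
\end{lem}

\begin{proof}
By the formula for $d_w$, the rank of $L_{i,j}$ is $1$ if $w(i)\le j$ and $0$ otherwise. The rank of $L'_{i,j}$ is $1$ if $i<w^{-1}(j)$ and $0$ otherwise.

Choose the subspaces in order of increasing $j$, and for each $j$ in order of increasing $i$. When we reach $(i,j)$, we already have $U_{i-1,j}\subseteq U_{i-1,j-1}\subseteq U_{i,j-1}$, and $U_{i,j}$ must lie between the outer two terms. The choice is forced if $(i,j)\notin P$. Otherwise it is the choice of a line in a rank two bundle. So $\tO$ is a tower of $\PP^1$-bundles with the relative tangent bundles listed in (2).

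We always have $F_i+E^j\subseteq U_{i,j}$, so $\pi(\tO)\subseteq\Omega_w$. Over $B\cdot F^w$ these inclusions are equalities, and $F\mapsto(F_i+E^j)_{i,j}$ is inverse to $\pi$. This proves (1) and (2).

For (3), we may add terms of rank zero, after which the sums telescope:
\[
\sum_{i<w^{-1}(j)}[L_{i,j}]=[U_{w^{-1}(j)-1,\,j}]-[U_{0,j}],\qquad
\sum_{j>w(i)}[L'_{i,j}]=[U_{i,w(i)}]-[U_{i,n}].
\]
Sum the first identity over $j$ and the second over $i$.
\end{proof}

\begin{defn}\label{d:fiber}
Let $\tN=\pi^{-1}(C_v)$. The \emph{central fiber} is $Y=\pi^{-1}(F^v)$, with its reduced structure. On $Y$ we define
\[
\cA=\bigoplus_{i=1}^nS_i^*,\qquad \cB=\bigoplus_{i=1}^n(S'_i)^* .
\]
\end{defn}

Every summand is a quotient of $V^*\otimes\cO_Y$, so $\cA$ and $\cB$ are globally generated. By \eqref{e:slice} and equivariance, $H_v\times\tN$ is open in $\tO$. Hence $\tN$ is smooth and irreducible, and $\pi:\tN\to N_{v,w}$ is a resolution of singularities. Moreover, $U_{i,j}=F_i+E^j$ on a dense open subset of $\tN$.

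Let $V_0$ and $V_1$ be the coordinate subspaces indexed by $I_0$ and $I_1$, and let $T=T_0\times T_1$ be the corresponding factorization.

\begin{exa}\label{x:running}
Let $v=45123$ and $w=14235$. Then $N_{v,w}$ is the variety of $2\times3$ matrices of rank at most one, and $V_1=\langle e_1,e_2,e_3\rangle$. A point of $Y$ is determined by
\[
U_{2,4}=V_0\oplus L,\qquad U_{2,2}=V_0\oplus H,\qquad U_{3,3}=V_0\oplus H',
\]
where $L\subset V_1$ is a line, and $H,H'\subset V_1$ are planes containing $L$ with $e_3\in H$ and $e_1\in H'$. So $Y$ is the blowup of $\PP^2$ at two points. Up to trivial summands, $\cA=H^*\oplus(H')^*$ and $\cB=L^*$.
\end{exa}

In this example the subspaces move only inside $V_1$. The hypothesis on $v$ makes this true in general. Let $\theta:\CC^*\to T_0$ be the one-parameter subgroup that scales $V_0$.

\begin{lem}\label{l:fiber}
At every point of $Y$,
\begin{equation}\label{e:split}
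U_{i,j}=\bigl((F_i^v+E^j)\cap V_0\bigr)\oplus(U_{i,j}\cap V_1).
\end{equation}
Consequently, $T_0$ acts trivially on $Y$, and $Y$ is the fixed locus of $\theta$ in $\tN$. It is smooth, projective and irreducible.
\end{lem}

\begin{proof}
Put $W=F^v_i+E^j$. By \eqref{e:bipartite}, row $k$ of a matrix in $C_v$ equals $e_{v(k)}$ modulo $V_1$. So $F_i+E^j\subseteq W+V_1$ for every $F\in C_v$. The closed condition $U_{i,j}\subseteq W+V_1$ therefore holds on a dense subset of $\tN$, and hence on all of $\tN$. On $Y$ we also have $W\subseteq U_{i,j}$. Since $W$ is a coordinate subspace,
\[
W\cap V_0\subseteq U_{i,j}\subseteq(W\cap V_0)\oplus V_1 .
\]
This gives \eqref{e:split}, and so $T_0$ fixes every point of $Y$.

By \eqref{e:bipartite} and \eqref{e:cell}, the element $\theta(s)$ acts on $C_v$ as the scalar $s^{-1}$. Thus every $\theta$-fixed point of $\tN$ lies over the origin, and $Y$ is the whole fixed locus. The fixed locus of a torus in a smooth variety is smooth~\cite{BB}. Finally, $Y$ is a fiber of a projective birational morphism onto a normal variety, so it is connected by Zariski's main theorem.
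\end{proof}

At a $T$-fixed point of $\tO$, every $U_{i,j}$ is a coordinate subspace. So there are finitely many fixed points, and by Lemma~\ref{l:BS}(2) every tangent weight is that of some $\Hom(\CC_a,\CC_b)$ with $a\ne b$. For a fixed point $p$ of $\tN$, which necessarily lies in $Y$, we may therefore write
\[
T_p\tN=\bigoplus_{(a,b)\in\Gamma_p}\Hom(\CC_a,\CC_b)
\]
for a unique multiset $\Gamma_p$ of pairs of distinct indices. We call these pairs \emph{arrows}, with \emph{tail} $a$ and \emph{head} $b$. Let $\Gamma'_p$ consist of the arrows whose tail is in $I_1$.

\begin{lem}\label{l:arrows}
Let $p$ range over the $T$-fixed points of $Y$.
\begin{enumerate}
\item Every arrow of $\Gamma_p$ has its head in $I_1$, and $T_pY=\bigoplus_{(a,b)\in\Gamma'_p}\Hom(\CC_a,\CC_b)$.
\item The virtual representations
\[
[\cA|_p]-\sum_{(a,b)\in\Gamma'_p}[\CC_a^*]\qquad\text{and}\qquad
[\cB|_p]-\sum_{(a,b)\in\Gamma_p}[\CC_b^*]
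\]
do not depend on $p$.
\end{enumerate}
\end{lem}

\begin{proof}
An arrow from $I_1$ to $I_0$ has positive $\theta$-weight. If $\Gamma_p$ contained one, then by~\cite{BB} some $x\in\tN\setminus Y$ would satisfy $\theta(s)x\to p$ as $s\to0$. This is impossible, because $\pi(\theta(s)x)=s^{-1}\pi(x)$ and $\pi(x)\neq0$.

The arrows with both ends in $I_0$ or both ends in $I_1$ have $\theta$-weight zero. By Lemma~\ref{l:fiber}, they span $T_pY$. Since $T_0$ acts trivially on $T_pY$, none has both ends in $I_0$. This proves (1).

We have $T_p\tO=\operatorname{Lie}(H_v)\oplus T_p\tN$, so the arrows of $T_p\tO$ differ from $\Gamma_p$ by a multiset independent of $p$. The subspaces $E^j$ and $F_i=F^v_i$ are also independent of $p$. By Lemma~\ref{l:BS}(2) and (3), so are
\[
\sum_i[S_i|_p]-\sum_{(a,b)\in\Gamma_p}[\CC_a]\qquad\text{and}\qquad
\sum_i[S'_i|_p]-\sum_{(a,b)\in\Gamma_p}[\CC_b].
\]
By \eqref{e:split}, the multiplicity of $\CC_a$ in $S_i|_p$ is independent of $p$ when $a\in I_0$. Hence so is the multiset of tails in $I_0$, and we may replace $\Gamma_p$ by $\Gamma'_p$ in the first expression. Dualizing gives (2).
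\end{proof}

\section{From Hilbert series to Chern numbers}\label{s:chern}

We now compare the two fixed point formulas by means of the fractional linear map
\[
\varphi(y)=\frac{1+y}{1+ty}.
\]
It sends $0$ to $1$ and $\infty$ to $t^{-1}$, which are the two values occurring in \eqref{e:special}.

\begin{lem}\label{l:mobius}
As rational functions,
\[
\frac{1-t}{1-t\varphi(y)}=1+ty,\qquad
\frac{1-t}{1-\varphi(y')/\varphi(y)}=\frac{(1+y)(1+ty')}{y-y'} .
\]
\end{lem}

\begin{proof}
The first identity follows from $(1+ty)-t(1+y)=1-t$. The second follows from
\[
(1+y)(1+ty')-(1+y')(1+ty)=(1-t)(y-y'). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:chern}]
The first assertion is part of Lemma~\ref{l:fiber}. Since $N_{v,w}$ is affine with rational singularities, $H^0(\tN,\cO)=\CC[N_{v,w}]$ and the higher cohomology vanishes. The dual of $\Hom(\CC_a,\CC_b)$ has character $z_b/z_a$. So \eqref{e:Kloc}, applied to $\tN\to C_v$, gives
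\begin{equation}\label{e:char}
\ch\CC[N_{v,w}]=\sum_p\ \prod_{(a,b)\in\Gamma_p}\frac1{1-z_b/z_a}.
\end{equation}
Substitute $z_a=t^{-1}$ for $a\in I_0$ and $z_b=\varphi(y_b)$ for $b\in I_1$, and multiply by $(1-t)^{\dim N_{v,w}}$. By Lemma~\ref{l:arrows}(1), no denominator vanishes identically. Call the result $R(y;t)$. We evaluate it at $y=0$ in two ways.

The left side of \eqref{e:char} is a Laurent polynomial divided by $\prod_{D(v)}(1-z_j/z_{v(i)})$. At $y=0$ our substitution becomes \eqref{e:special}, and this denominator becomes $(1-t)^{\ell(v)}$. Therefore $R$ is regular at $y=0$, and
\[
R(0;t)=h(N_{v,w};t).
\]

On the right side, $|\Gamma_p|=\dim N_{v,w}$, so there is exactly one factor $1-t$ for each arrow. Lemmas~\ref{l:mobius} and~\ref{l:arrows}(1) give
\begin{equation}\label{e:after}
R(y;t)=\sum_p\frac{\prod_{(a,b)\in\Gamma'_p}(1+y_a)\ \prod_{(a,b)\in\Gamma_p}(1+ty_b)}{\prod_{(a,b)\in\Gamma'_p}(y_a-y_b)} .
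\end{equation}
We read this sum in the $T_1$-equivariant cohomology of $Y$, with $y_b=c_1(\CC_b^*)$. Since $T_0$ acts trivially on $Y$, the points $p$ are exactly the $T_1$-fixed points. By Lemma~\ref{l:arrows}(1), the denominator in \eqref{e:after} is $e(T_pY)$. By Lemma~\ref{l:arrows}(2), the numerator is
\[
u(y;t)\cdot\Bigl(c(\cA)\sum_kt^kc_k(\cB)\Bigr)\Big|_p ,
\]
where $u$ is independent of $p$ and is a product of factors $(1+y_b)^{\pm1}$ and $(1+ty_b)^{\pm1}$. Now \eqref{e:Hloc} yields the equivariant identity
\[
R(y;t)=u(y;t)\sum_kt^k\int_Yc(\cA)\,c_k(\cB).
\]
Since $u(0;t)=1$, we obtain $R(0;t)=\sum_kt^k\int_Yc_{d-k}(\cA)c_k(\cB)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The bundles $\cA$ and $\cB$ are globally generated, so Lemma~\ref{l:KT} applies to the formula in Theorem~\ref{t:chern}.
\end{proof}

\begin{exa}
In Example~\ref{x:running}, let $x=c_1(L^*)$ be the class of a line in $\PP^2$. Let $f$ and $f'$ be the fiber classes of the two rulings of $Y$. Then $c(\cA)=(1+f)(1+f')$ and $c(\cB)=1+x$. Thus $h_0=\int ff'=1$, $h_1=\int(f+f')x=2$ and $h_2=0$. This is the $h$-vector of the Segre embedding of $\PP^1\times\PP^2$.
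\end{exa}

\section{Ladder determinantal varieties}\label{s:ladder}

The link between ladders and Kazhdan--Lusztig varieties is well known; see~\cite{RRW,Rob}. We give a short proof in a form that covers every case of Corollary~\ref{c:ladder} at once.

\begin{defn}
Let $\mu_1\le\dots\le\mu_r$ and $\lambda_1\le\dots\le\lambda_r$ be integers with $0\le\mu_a\le\lambda_a\le s$. The associated \emph{ladder} is
\[
\Lambda=\{(a,b)\in[r]\times[s]:\mu_a<b\le\lambda_a\}.
\]
Put $\mu_0=\lambda_0=0$ and $\mu_{r+1}=\lambda_{r+1}=s$. A \emph{border rectangle} is a nonempty set
\[
\{(a,b):\alpha'<a\le\alpha,\ \beta<b\le\beta'\}
\]
with $0\le\alpha'<\alpha\le r$, $\mu_\alpha\le\beta\le\mu_{\alpha+1}$ and $\lambda_{\alpha'}\le\beta'\le\lambda_{\alpha'+1}$.
\end{defn}

Thus a border rectangle lies in $\Lambda$, its southwest corner is on the southwest border of $\Lambda$, and its northeast corner is on the northeast border. The usual ladders take this form after deleting empty rows and columns and reversing the order of the columns.

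\begin{prop}\label{p:ladder}
Let $X\subseteq\CC^\Lambda$ be an irreducible variety defined, as a set, by upper bounds on the ranks of some border rectangles. Then $X$ is linearly isomorphic to some $N_{v,w}$ with $v$ avoiding $321$.
\end{prop}

\begin{proof}
Define $v\in S_{r+s}$ by $v(a+\mu_a)=a+\lambda_a$ for $a\in[r]$, and by $v(q_b)=c_b$ for $b\in[s]$. Here $q_1<\dots<q_s$ are the remaining positions and $c_1<\dots<c_s$ are the remaining values. As a union of two increasing subsequences, $v$ avoids $321$. We have
\[
q_b>a+\mu_a\iff b>\mu_a,\qquad c_b<a+\lambda_a\iff b\le\lambda_a .
\]
Since $\mu_a\le\lambda_a$, it follows that $(a,b)\mapsto(a+\mu_a,c_b)$ is a bijection from $\Lambda$ to $D(v)$. This identifies $\CC^\Lambda$ with $C_v$.

Let $\rho$ be a border rectangle, and put $i=\alpha+\beta$ and $j=\alpha'+\beta'$. The first $i$ rows of $M\in C_v$ are the rows $a+\mu_a$ with $a\le\alpha$ and the rows $q_b$ with $b\le\beta$. The first $j$ columns are the columns $a+\lambda_a$ with $a\le\alpha'$ and the columns $c_b$ with $b\le\beta'$. Each row $q_b$ and each column $a+\lambda_a$ of $M$ is a unit vector. Eliminating with these gives
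\[
\rank M_{[i][j]}=\alpha'+\beta+\rank(M|_\rho).
\]
By \eqref{e:rank}, the variety $X$ is therefore the intersection of $C_v$ with a closed $B$-stable subset of $\Fl_n$. Such a subset is a union of Schubert varieties, so $X$ is a finite union of varieties $N_{v,w}$. Being irreducible, it equals one of them.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:ladder}]
The matrix Schubert variety $X_w$ consists of the $n\times n$ matrices with $\rank M_{[i][j]}\le r_w(i,j)$ for all $i,j$, and it is irreducible~\cite{Ful}. Each $[i]\times[j]$ is a border rectangle of the ladder $[n]\times[n]$. So (1) follows from Proposition~\ref{p:ladder} and Theorem~\ref{t:main}.

The ideals in (2) are prime~\cite{Nar,HT,Gor}. Each is generated by the minors of prescribed sizes that are contained in certain regions of $\Lambda$. For the ideals of~\cite{Nar,HT}, a region is the part of $\Lambda$ in an interval of rows or in an interval of columns. For those of~\cite{Gor}, it is the part northeast of a point on the southwest border.

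In every case, a minor contained in a region lies in a border rectangle contained in that region. To see this, take the smallest rectangle containing the minor and extend it horizontally, vertically, or first to the given point and then to the northeast border, respectively. Hence each ideal is the ideal of a variety as in Proposition~\ref{p:ladder}, and Theorem~\ref{t:main} applies.
\end{proof}

\begin{rem}
Li and Yong~\cite{LY} showed that the tangent cone at any point of a covexillary Schubert variety has the same $h$-polynomial as a matrix Schubert variety. So these tangent cones also have log-concave $h$-vectors, even where the Kazhdan--Lusztig variety is not itself a cone.
\end{rem}

\section{Skew-symmetric matrix Schubert varieties}\label{s:skew}

We prove Theorem~\ref{t:skew} by comparing two known subword formulas. Write $s_i=(i,i+1)$. The \emph{Demazure product} $\delta(Q)$ of a word $Q$ is obtained by multiplying its simple transpositions from left to right, skipping any that would lower the length.

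Let $v$ be $321$-avoiding and let $Q$ be a reduced word for $v$. The Graham--Willems formula~\cite{Wil,WY}, specialized to the standard grading, reads
\begin{equation}\label{e:GW}
h(N_{v,w};t)=\sum_{J:\ \delta(Q|_J)=w}(t-1)^{|J|-\ell(w)},
\end{equation}
where $J$ runs over sets of positions in $Q$. The sum is empty unless $w\le v$.

\begin{rem}\label{r:words}
The right side of \eqref{e:GW} makes sense for any word, but it need not be log-concave. For $Q=(1,2,2,2,1,2)$ and $w=s_1s_2$ it equals $1+2t+t^2+t^3$. At $t=1+\beta$ this polynomial becomes $5+7\beta+4\beta^2+\beta^3$, which is log-concave.
\end{rem}

Let $n=2m$, and let $z=(b_1,c_1)\cdots(b_m,c_m)\in S_n$ be a fixed-point-free involution, written with $b_i<c_i$ and $b_1<\dots<b_m$. The variety $X_z^{\mathrm{SS}}$ is the set of skew-symmetric matrices in $X_z$. Let $\ell_\fpf(z)$ be its codimension among all skew-symmetric matrices.

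Consider the permutations obtained from the one-line word $b_1c_1\cdots b_mc_m$ by applying the relations
\begin{equation}\label{e:moves}
ad\,bc\ \sim\ bc\,ad\ \sim\ bd\,ac\qquad(a<b<c<d)
\end{equation}
in positions $2k-1,\dots,2k+2$. Their inverses are the \emph{Hecke atoms} of $z$ \cite[Proposition~3.15]{MP20}. Let
\[
Q_n=(2)(4,3)(6,5,4)\cdots(2n-2,\dots,n)
\]
be the word listing $i+j-1$ for $n\ge i>j\ge1$, by rows from top to bottom and from right to left in each row. Marberg and Pawlowski's formula for the $K$-polynomial (\cite[Theorem~4.5]{MP21} and \cite[Theorem~4.28]{MP22}), specialized to the standard grading as in~\cite[\S2]{Chou}, states that
\begin{equation}\label{e:MP}
h(X_z^{\mathrm{SS}};t)=\sum_J(t-1)^{|J|-\ell_\fpf(z)}.
\end{equation}
Here $J$ runs over the sets of positions for which $\delta(Q_n|_J)$ is a Hecke atom of $z$.

\begin{prop}\label{p:skew}
Let $v_n\in S_{2n-1}$ have one-line notation $1,3,\dots,2n-1,2,4,\dots,2n-2$. Then
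\[
h(X_z^{\mathrm{SS}};t)=\sum_u(t-1)^{\ell(u)-\ell_\fpf(z)}\,h(N_{v_n,u};t),
\]
where $u$ runs over the Hecke atoms of $z$ with $u\le v_n$.
\end{prop}

\begin{proof}
Multiplying $v_{n-1}$ on the right by $s_{2n-2}\cdots s_n$ moves the value $2n-1$ to position $n$. This produces $v_n$ and raises the length by $n-1$. By induction, $Q_n$ is a reduced word for $v_n$, which avoids $321$. Now group the terms of \eqref{e:MP} by Demazure product and apply \eqref{e:GW}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:skew}]
If $z$ is nonnesting, then $c_1<\dots<c_m$. No two consecutive pairs of $b_1c_1\cdots b_mc_m$ then have any of the forms in \eqref{e:moves}, so $z$ has a single Hecke atom $u$. The value $h(X_z^{\mathrm{SS}};1)$ is the degree of $X_z^{\mathrm{SS}}$, which is nonzero. Proposition~\ref{p:skew} therefore forces $u\le v_n$ and $\ell(u)=\ell_\fpf(z)$. Thus $h(X_z^{\mathrm{SS}};t)=h(N_{v_n,u};t)$, and Theorem~\ref{t:main} applies.

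For the last assertion, consider matrices of size $2r+p$. Up to a factor of affine space, those of rank at most $2r$ form the variety $X_z^{\mathrm{SS}}$ for the nonnesting involution
\[
z=(1,2)\cdots(2r-1,2r)\prod_{i=1}^p(2r+i,\,2r+p+i). \qedhere
\]
\end{proof}

\begin{exa}
The involution $z=(1,2)(3,6)(4,5)$ has a nesting. Its Hecke atoms are $s_4s_3$, $s_4s_5$ and $s_4s_3s_5$, and Proposition~\ref{p:skew} gives
\[
h(X_z^{\mathrm{SS}};t)=1+(1+2t)+(t-1)(1+t)=(1+t)^2.
\]
This is log-concave, but our method says nothing about such sums. Whether every $X_z^{\mathrm{SS}}$ has a log-concave $h$-vector remains open.
\end{exa}

\appendix
\section{Flow polytopes and planar posets}\label{s:flow}

Lemma~\ref{l:mobius} also applies to the Hilbert series of Grassmannian Schubert varieties in their projective embeddings. The natural setting is that of flow polytopes.

Let $G$ be a directed multigraph on $\{0,1,\dots,m+1\}$ with $e\ge1$ edges, each of the form $a\to b$ with $a<b$. Assume that every $a\in[m]$ has indegree $\indeg(a)\ge1$ and outdegree $\outdeg(a)\ge1$. The \emph{flow polytope} of $G$ is the set of nonnegative flows of size one from $0$ to $m+1$. It has dimension $e-m-1$. If $f(k)$ is the number of nonnegative integer flows of size $k$, then the \emph{$h^*$-polynomial} of this polytope is
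\[
h^*_G(t)=(1-t)^{e-m}\sum_{k\ge0}f(k)t^k .
\]

\begin{thm}\label{t:flow}
The coefficients of $h_G^*(t)$ are log-concave.
\end{thm}

\begin{proof}
For $a\in[m]$, let $b_1,\dots,b_r$ be the heads of the edges leaving $a$. Define operators that eliminate the variables $z_a$ and $y_a$ by
\[
\mathsf K_ag=\sum_{i=1}^r\frac{g|_{z_a=z_{b_i}}}{\prod_{j\ne i}(1-z_{b_j}/z_{b_i})},\qquad
\mathsf H_ag=\sum_{i=1}^r\frac{g|_{y_a=y_{b_i}}}{\prod_{j\ne i}(y_{b_i}-y_{b_j})}.
\]
These are divided differences of $z_a^{r-1}g$ and of $g$. So they extend by continuity to repeated nodes, and they preserve holomorphic functions on a polydisc with equal factors.

The operator $\mathsf K_a$ sends $z_a^k$ to the complete homogeneous polynomial of degree $k$ in $z_{b_1},\dots,z_{b_r}$. In other words, it distributes the flow arriving at $a$ over the outgoing edges in all possible ways. Hence, for small $t$,
\[
\sum_kf(k)t^k=\Bigl(\mathsf K_m\cdots\mathsf K_1\prod_{0\to b}\frac1{1-tz_b}\Bigr)\Big|_{z_{m+1}=1}.
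\]
Substitute $z_a=\varphi(y_a)$. By Lemma~\ref{l:mobius},
\[
(1-t)^{r-1}\,\mathsf K_ag=\prod_{j=1}^r(1+ty_{b_j})\cdot\mathsf H_a\Bigl(\frac{(1+y_a)^{r-1}}{1+ty_a}\,g\Bigr).
\]
Each edge with head $b$, including those leaving $0$, contributes one factor $1+ty_b$. A function of $y_b$ commutes with $\mathsf H_a$ when $a<b$. Therefore
\begin{equation}\label{e:flow}
h_G^*(t)=\Bigl(\mathsf H_m\cdots\mathsf H_1\prod_{a=1}^m(1+y_a)^{\outdeg(a)-1}(1+ty_a)^{\indeg(a)-1}\Bigr)\Big|_{y_{m+1}=0}.
\end{equation}

Let $Y_{m+1}$ be a point and let $L_{m+1}=\CC$. For $a=m,\dots,1$, let $Y_a\to Y_{a+1}$ be the bundle of lines $L_a$ in $\bigoplus_{a\to b}L_b$. With $y_a=c_1(L_a^*)$, pushforward along this map is $\mathsf H_a$. So \eqref{e:flow} equals $\sum_kt^k\int_{Y_1}c(\cA)c_k(\cB)$, where
\[
\cA=\bigoplus_a(L_a^*)^{\oplus(\outdeg(a)-1)},\qquad
\cB=\bigoplus_a(L_a^*)^{\oplus(\indeg(a)-1)}.
\]
By descending induction, each $L_a$ is a subbundle of a trivial bundle. So $\cA$ and $\cB$ are globally generated, and Lemma~\ref{l:KT} completes the proof.
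\end{proof}

The \emph{Eulerian polynomial} of a naturally labeled poset counts its linear extensions by descents. Neggers conjectured that it is real-rooted, which is false~\cite{Ste}. Brenti~\cite{Bre} conjectured that it is log-concave, and this is known for posets of width two~\cite{AJ}. A poset is \emph{strongly planar} if its Hasse diagram has an upward planar drawing after a new minimum and maximum are adjoined.

\begin{cor}
The Eulerian polynomial of a naturally labeled strongly planar poset is log-concave. Every Schubert variety in a Grassmannian or a spinor variety has a log-concave $h$-vector in the minimal embedding of the ambient space.
\end{cor}

\begin{proof}
The Eulerian polynomial is the $h^*$-polynomial of the order polytope~\cite{Sta86}. For a strongly planar poset, the order polytope is integrally equivalent to a flow polytope~\cite{MMS}. So the first assertion follows from Theorem~\ref{t:flow}.

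By standard monomial theory~\cite{Ses}, the Hilbert function of such a Schubert variety counts multichains of order ideals in the corresponding Young diagram or shifted Young diagram. Its $h$-polynomial is therefore the Eulerian polynomial of that diagram, which is a strongly planar poset.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AJ} P.~Alexandersson and A.~Jal, \emph{Rook matroids and log-concavity of $P$-Eulerian polynomials}, arXiv:2410.00127.

\bibitem{AB} M.~Atiyah and R.~Bott, \emph{The moment map and equivariant cohomology}, Topology \textbf{23} (1984).

\bibitem{BEST} A.~Berget, C.~Eur, H.~Spink and D.~Tseng, \emph{Tautological classes of matroids}, Invent. Math. \textbf{233} (2023).

\bibitem{BB} A.~Bia{\l}ynicki-Birula, \emph{Some theorems on actions of algebraic groups}, Ann. of Math. \textbf{98} (1973).

\bibitem{Bre} F.~Brenti, \emph{Unimodal, log-concave and P\'olya frequency sequences in combinatorics}, Mem. Amer. Math. Soc. \textbf{81} (1989).

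\bibitem{Chou} J.~C.-A.~Chou, \emph{Castelnuovo--Mumford regularity of skew-symmetric matrix Schubert varieties}, arXiv:2609.24957.

\bibitem{CG} N.~Chriss and V.~Ginzburg, \emph{Representation theory and complex geometry}, Birkh\"auser, 1997.

\bibitem{Cib} D.~Cibotaru, \emph{Bioriented flags and resolutions of Schubert varieties}, Math. Nachr. \textbf{293} (2020).

\bibitem{CH} A.~Conca and J.~Herzog, \emph{On the Hilbert function of determinantal rings and their canonical module}, Proc. Amer. Math. Soc. \textbf{122} (1994).

\bibitem{EH} T.~Enright and M.~Hunziker, \emph{Resolutions and Hilbert series of determinantal varieties and unitary highest weight modules}, J. Algebra \textbf{273} (2004).

\bibitem{Ful} W.~Fulton, \emph{Flags, Schubert polynomials, degeneracy loci, and determinantal formulas}, Duke Math. J. \textbf{65} (1992).

\bibitem{Gor} E.~Gorla, \emph{Mixed ladder determinantal varieties from two-sided ladders}, J. Pure Appl. Algebra \textbf{211} (2007).

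\bibitem{HT} J.~Herzog and N.~V.~Trung, \emph{Gr\"obner bases and multiplicity of determinantal and Pfaffian ideals}, Adv. Math. \textbf{96} (1992).

\bibitem{Huh} J.~Huh, \emph{Milnor numbers of projective hypersurfaces and the chromatic polynomial of graphs}, J. Amer. Math. Soc. \textbf{25} (2012).

\bibitem{HMMS} J.~Huh, J.~Matherne, K.~M\'esz\'aros and A.~St.~Dizier, \emph{Logarithmic concavity of Schur and related polynomials}, Trans. Amer. Math. Soc. \textbf{375} (2022).

\bibitem{KL} D.~Kazhdan and G.~Lusztig, \emph{Representations of Coxeter groups and Hecke algebras}, Invent. Math. \textbf{53} (1979).

\bibitem{KM} A.~Knutson and E.~Miller, \emph{Gr\"obner geometry of Schubert polynomials}, Ann. of Math. \textbf{161} (2005).

\bibitem{Laz} R.~Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem{LY} L.~Li and A.~Yong, \emph{Some degenerations of Kazhdan--Lusztig ideals and multiplicities of Schubert varieties}, Adv. Math. \textbf{229} (2012).

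\bibitem{Mag} P.~Magyar, \emph{Schubert polynomials and Bott--Samelson varieties}, Comment. Math. Helv. \textbf{73} (1998).

\bibitem{MP20} E.~Marberg and B.~Pawlowski, \emph{$K$-theory formulas for orthogonal and symplectic orbit closures}, Adv. Math. \textbf{372} (2020).

\bibitem{MP21} E.~Marberg and B.~Pawlowski, \emph{Principal specializations of Schubert polynomials in classical types}, Algebr. Comb. \textbf{4} (2021).

\bibitem{MP22} E.~Marberg and B.~Pawlowski, \emph{Gr\"obner geometry for skew-symmetric matrix Schubert varieties}, Adv. Math. \textbf{405} (2022).

\bibitem{MMS} K.~M\'esz\'aros, A.~Morales and J.~Striker, \emph{On flow polytopes, order polytopes, and certain faces of the alternating sign matrix polytope}, Discrete Comput. Geom. \textbf{62} (2019).

\bibitem{Nar} H.~Narasimhan, \emph{The irreducibility of ladder determinantal varieties}, J. Algebra \textbf{102} (1986).

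\bibitem{NDW} K.-H.~Nguyen-Dang and Z.~Wang, \emph{Chern flow and Chern moment algebras}, arXiv:2609.02850.

\bibitem{NR} G.~Niesi and L.~Robbiano, \emph{Disproving Hibi's conjecture with CoCoA or projective curves with bad Hilbert functions}, in Computational algebraic geometry, Progr. Math. \textbf{109}, Birkh\"auser, 1993.

\bibitem{PSW} O.~Pechenik, D.~Speyer and A.~Weigandt, \emph{Castelnuovo--Mumford regularity of matrix Schubert varieties}, Selecta Math. \textbf{30} (2024).

\bibitem{RRRSW} J.~Rajchgot, Y.~Ren, C.~Robichaux, A.~St.~Dizier and A.~Weigandt, \emph{Degrees of symmetric Grothendieck polynomials and Castelnuovo--Mumford regularity}, Proc. Amer. Math. Soc. \textbf{149} (2021).

\bibitem{RRW} J.~Rajchgot, C.~Robichaux and A.~Weigandt, \emph{Castelnuovo--Mumford regularity of ladder determinantal varieties and patches of Grassmannian Schubert varieties}, J. Algebra \textbf{617} (2023).

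\bibitem{Ram} A.~Ramanathan, \emph{Schubert varieties are arithmetically Cohen--Macaulay}, Invent. Math. \textbf{80} (1985).

\bibitem{Rob} C.~Robichaux, \emph{Castelnuovo--Mumford regularity for $321$-avoiding Kazhdan--Lusztig varieties}, preprint, 2023.

\bibitem{Rub} M.~Rubey, \emph{The $h$-vector of a ladder determinantal ring cogenerated by $2\times2$ minors is log-concave}, J. Algebra \textbf{292} (2005).

\bibitem{Ses} C.~S.~Seshadri, \emph{Geometry of $G/P$. I. Theory of standard monomials for minuscule representations}, in C.~P.~Ramanujam: a tribute, Springer, 1978.

\bibitem{Sta86} R.~Stanley, \emph{Two poset polytopes}, Discrete Comput. Geom. \textbf{1} (1986).

\bibitem{Sta89} R.~Stanley, \emph{Log-concave and unimodal sequences in algebra, combinatorics, and geometry}, Ann. New York Acad. Sci. \textbf{576} (1989).

\bibitem{Ste} J.~Stembridge, \emph{Counterexamples to the poset conjectures of Neggers, Stanley, and Stembridge}, Trans. Amer. Math. Soc. \textbf{359} (2007).

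\bibitem{Wil} M.~Willems, \emph{$K$-th\'eorie \'equivariante des tours de Bott. Application \`a la structure multiplicative de la $K$-th\'eorie \'equivariante des vari\'et\'es de drapeaux}, Duke Math. J. \textbf{132} (2006).

\bibitem{WY} A.~Woo and A.~Yong, \emph{A Gr\"obner basis for Kazhdan--Lusztig ideals}, Amer. J. Math. \textbf{134} (2012).

\end{thebibliography}

\end{document}
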